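# Asymptotics of orthonormal polynomials on a homogeneous set: a proof by weak limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a measure $\sigma$ satisfies the Szegő condition on a homogeneous set $E\subset\mathbb R$. It may have an arbitrary singular part on $E$ and a Blaschke sequence of mass points off $E$. We give a short proof of the theorem of Peherstorfer and Yuditskii describing the orthonormal polynomials of $\sigma$ on $E$ and in its complement. The normalized polynomials and functions of the second kind have weak limit points. The jump relation across $E$ makes the two limits conjugate on the boundary, and one application of the Direct Cauchy Theorem identifies them as reproducing kernels. No approximation of the measure, trial polynomials, sum rules or theory of reflectionless Jacobi matrices are needed.

## Introduction

Consider a positive measure $\sigma$ whose support is an infinite compact subset of $\mathbb R$, and write $\sigma'$ for the density of its absolutely continuous part. The orthonormal polynomials $P_n(\lambda)=\lambda^n/(p_0\cdots p_n)+\dots$ of $\sigma$ obey

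$$
\lambda P_n=p_nP_{n-1}+q_nP_n+p_{n+1}P_{n+1},\qquad n\ge1. \tag{0.1}
$$

Their behavior for large $n$ was found by Szegő [19] for one interval and by Widom [20] for finitely many. Peherstorfer and Yuditskii [13] treated compact sets $E$ that are *homogeneous* in the sense of Carleson [2]: for some $\eta>0$,

$$
|E\cap(x-\varepsilon,x+\varepsilon)|\ge\eta\varepsilon\qquad(x\in E,\ 0<\varepsilon<\operatorname{diam}E).
$$

Their Main Theorem admits a singular part on $E$ and infinitely many mass points off $E$, subject to a Carleson-type condition. In [14] they indicated how to relax this to the Blaschke condition. We prove the theorem in this stronger form.

We keep the setting of [13]. Let $E$ be homogeneous and scaled to have capacity $1$. Put $\Omega=\bar{\mathbb C}\setminus E$, and let $G$ be the Green function of $\Omega$. Let $z:\mathbb D\to\Omega$ be the universal covering with $z(0)=\infty$ and $(\zeta z)(0)>0$. Its covering group $\Gamma$ is realized in $SU(1,1)$, and $\Gamma^*$ is the compact metrizable group of characters of $\Gamma$.

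Let $b$ be the Blaschke product with zero set $z^{-1}(\infty)$ and $b'(0)>0$. Then $|b|=e^{-G(z,\infty)}$, the function $bz$ is bounded, and

$$
(bz)(0)=1,\qquad (-z'b^2)(0)=b'(0),\qquad b\circ\gamma=\mu(\gamma)\,b \tag{0.2}
$$

for some $\mu\in\Gamma^*$. We write $dm$ for normalized Lebesgue measure on the unit circle $\mathbb T$, and $\mathbb E\subset\mathbb T$ for a fundamental set of $\Gamma$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb E,dm)$.

A function is of *Smirnov class* if it is a bounded analytic function divided by an outer function. These functions form an algebra. One stays in it when dividing by a Blaschke product, provided the quotient is analytic. Its members with boundary values in $L^2(\mathbb T)$ belong to $H^2$ [7].

**Definition.** Put $h|[\gamma]_k=(\gamma_{21}\zeta+\gamma_{22})^{-k}\,h\circ\gamma$. A *form with character* $\beta\in\Gamma^*$ is a function $h$ of Smirnov class such that $h|[\gamma]_1=\beta(\gamma)h$ for all $\gamma\in\Gamma$. The forms with character $\beta$ and $\|h\|<\infty$ make up the Hilbert space $A_1^2(\Gamma,\beta)$. Its normalized reproducing kernel $K^\beta$ at the origin is the element determined by

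$$
K^\beta(0)>0,\qquad \langle h,K^\beta\rangle=\frac{h(0)}{K^\beta(0)}\quad\text{for all }h\in A_1^2(\Gamma,\beta). \tag{0.3}
$$

Under the Szegő condition $\log\sigma'(z(t))\in L^1(\mathbb T)$, define the outer function $D$ by

$$
|D(t)|^2=2\pi\,\sigma'(z(t))\,|z'(t)|,\qquad D(0)>0. \tag{0.4}
$$

The full theorem is stated in Section 4. Without exterior mass points, its part concerning $\Omega$ reads as follows.

**Corollary 0.1** ([13]). *Let $\operatorname{supp}\sigma=E$ and assume the Szegő condition. Then $D$ is a form. If $\delta$ is its character, then*

$$
p_0\cdots p_n\,K^{\delta\mu^n}(0)\to D(0),\qquad \Big|b^nP_n(z)-\frac{K^{\delta\mu^n}}{D}\Big|\to0,
$$

*the latter uniformly on compact subsets of $\Omega$.*

Two approaches to such results are known.

The proof in [13] establishes two opposite estimates for $p_0\cdots p_n$. The harder one is first obtained for measures whose Cauchy transform acts boundedly into $A_1^2(\Gamma,\alpha)$. It is then extended by two successive approximations of the Stieltjes function. The proof also needs a residue theorem with infinitely many poles and several estimates that are uniform over $\Gamma^*$.

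The second approach is due to Christiansen, Simon and Zinchenko [6] for finitely many gaps. Christiansen [3, 4] extended it to Parreau–Widom sets with the Direct Cauchy Theorem, obtaining asymptotics of the recurrence coefficients and of the polynomials off the convex hull of $E$. It combines sum rules, Remling's theorem on right limits [16], and the Sodin–Yuditskii parametrization of the isospectral torus [18]. For recent upper and lower bounds on $p_0\cdots p_n$ on more general sets, see Alpan and Zinchenko [1].

The proof below follows two sequences of forms at once. One is $f_n=Db^nP_n(z)$, and the other, $g_n$, is a normalized function of the second kind. We do not try to bound $g_n$ in $A_1^2$. A bound with *any* fixed weight having an integrable logarithm is enough to produce weak limits, and such a bound holds for every measure under consideration. In the limit one term of the jump relation disappears. What remains shows that the limit of $g_n$ is square integrable after all, and that it is a reproducing kernel. The singular part of $\sigma$ needs no separate treatment, and the mass points take one line.

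Several ingredients are borrowed.

- The functions of the second kind and their jump relation are those of [13, Section 3]. The final expansion of a square goes back to Szegő and appears in [13, Lemma 6.1].
- Lemma 1.3 is a converse of the duality between $K^\beta$ and $K^{\beta^{-1}\mu}$ in [18] and [13, (1.2)], and uses the same computation.
- Lemma 2.1 is a known inequality. It is a variant of Koosis' theorem [10] and expresses the boundedness of the normalized Cauchy transform (see [17]). Nazarov, Volberg and Yuditskii [11] introduced Koosis' theorem into this subject, using it to construct trial polynomials on the circle.
- The bound on $P_n$ at a mass point is used in [11, 12, 14]. Compactness arguments with converging characters are used in [4, 5, 6].

The step that appears to be new is the passage to the weak limit in the jump relation, which replaces both estimates for $p_0\cdots p_n$.

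Section 1 recalls the function theory of $\Omega$ and proves three short lemmas on forms. Section 2 contains the weighted estimate. The forms $f_n$ and $g_n$ are introduced in Section 3, and the theorem is proved in Section 4.

## 1. Preliminaries: character-automorphic forms and their weak limits

We quote three results on the complement of a homogeneous set. They predate [13], belong to the background of that paper as well, and do not concern orthogonal polynomials.

**Theorem A** (the covering map; [15], [18]).

1. *There is a measurable set $\mathbb E\subset\mathbb T$ whose images $\gamma(\mathbb E)$, $\gamma\in\Gamma$, are disjoint and cover almost all of $\mathbb T$. The function $\rho=\sum_{\gamma\in\Gamma}|\gamma'|$, which equals $|b'|$ a.e. on $\mathbb T$, satisfies $\log\rho\in L^1(\mathbb T)$.*
2. *The function $b^2z'$ is outer. For a.e. $t\in\mathbb T$ one has $z(t)\in E$ and $itz'(t)\in\mathbb R$. For Borel functions $F\ge0$,*

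$$
\pi\int_{\mathbb E}F(z(t))\,|z'(t)|\,dm(t)=\int_EF(x)\,dx. \tag{1.1}
$$

For a.e. $t$ we have $z(\tau t)=z(t)+i(1-\tau)\big(itz'(t)+o(1)\big)$ as $\tau\uparrow1$. Thus the image of almost every radius meets $E$ at a right angle. It does so from above if $itz'(t)>0$ and from below if $itz'(t)<0$.

**Theorem B** ([18, Theorem D]). *Let $r$ be meromorphic in $\Omega$, with $\operatorname{Im}r(\lambda)/\operatorname{Im}\lambda>0$ off the real line. Suppose that its set of poles $X\subset\mathbb R$ satisfies*

$$
\sum_{x\in X}G(x,\infty)<\infty. \tag{1.2}
$$

*Then $r\circ z$ has bounded characteristic and no singular inner factor. In particular, $B\cdot(r\circ z)$ is of Smirnov class, where $B$ is the Blaschke product with zero set $z^{-1}(X)$.*

**Theorem C** ([8], [9], [18]). *The kernel $K^\beta$ exists for every $\beta\in\Gamma^*$, and $K^\beta(0)$ is continuous in $\beta$. Moreover, the Direct Cauchy Theorem holds: if $F$ is of Smirnov class, integrable on $\mathbb E$, and $F|[\gamma]_2=\mu(\gamma)F$ for all $\gamma\in\Gamma$, then*

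$$
\int_{\mathbb E}\frac{tF}{b}\,dm=\frac{F(0)}{b'(0)}. \tag{DCT}
$$

Our first lemma is the weak compactness of the unit ball of $H^2$, restated for forms.

**Lemma 1.1.** *Let $\theta>0$ be a $\Gamma$-invariant function on $\mathbb T$ with $\log\theta\in L^1(\mathbb T)$. Let $h_n$ be forms with characters $\beta_n$, bounded in $L^2(\mathbb E,\theta\,dm)$. Then there is a subsequence along which $\beta_n\to\beta$ and $h_n$ converges to a form $h$ with character $\beta$, both locally uniformly in $\mathbb D$ and weakly in $L^2(\mathbb E,\theta\,dm)$.*

*Proof.* Let $V$ be outer with $|V|^2=\theta/\rho$ on $\mathbb T$. Since $|h_n\circ\gamma|^2|\gamma'|=|h_n|^2$ and $(\rho\circ\gamma)|\gamma'|=\rho$, the function $|Vh_n|$ is $\Gamma$-invariant on $\mathbb T$. Summing over the sets $\gamma(\mathbb E)$ gives

$$
\int_{\mathbb T}|Vh_n|^2\,dm=\int_{\mathbb E}|Vh_n|^2\rho\,dm=\int_{\mathbb E}|h_n|^2\theta\,dm.
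$$

So $Vh_n$ is bounded in $H^2$. Along a subsequence, $\beta_n\to\beta$ and $Vh_n$ converges weakly in $H^2$, hence locally uniformly. Write the limit as $Vh$. Then $h$ is a form with character $\beta$.

Since $\rho\ge1$, the space $L^2(\mathbb E,\theta\,dm)$ embeds continuously in $L^2(\mathbb E,|V|^2dm)$. In the second space $h_n\to h$ weakly. Hence $h$ is the only weak limit point of the bounded sequence $h_n$ in the first. $\square$

**Lemma 1.2.** *If $\beta_n\to\beta$, then $K^{\beta_n}\to K^\beta$ locally uniformly in $\mathbb D$ and in the norm of $L^2(\mathbb E,dm)$.*

*Proof.* All the kernels have norm $1$. Apply Lemma 1.1 with $\theta=1$ to any subsequence. The limit $h$ lies in $A_1^2(\Gamma,\beta)$ and has $\|h\|\le1$. By Theorem C, $h(0)=K^\beta(0)$, that is, $\langle h,K^\beta\rangle=1$. Hence $h=K^\beta$. Weak convergence of unit vectors to a unit vector implies convergence in norm. $\square$

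The limits will be recognized by the following criterion.

**Lemma 1.3.** *Let $g\in A_1^2(\Gamma,\beta)$ and $f\in A_1^2(\Gamma,\beta^{-1}\mu)$ satisfy*

$$
g=\overline{tf/b}\ \text{ a.e. on }\mathbb E,\qquad g(0)>0,\qquad f(0)g(0)=b'(0).
$$

*Then $g=K^\beta$ and $f=K^{\beta^{-1}\mu}$.*

*Proof.* For $h\in A_1^2(\Gamma,\beta)$, apply (DCT) to $F=hf$:

$$
\langle h,g\rangle=\int_{\mathbb E}\frac{t\,hf}{b}\,dm=\frac{h(0)f(0)}{b'(0)}=\frac{h(0)}{g(0)}.
$$

By (0.3), $g=K^\beta$. Since $f=\overline{tg/b}$ and $f(0)>0$, the same argument applies to $f$. $\square$

## 2. A weighted estimate for the functions of the second kind

Put

$$
r(\lambda)=\int\frac{d\sigma(x)}{x-\lambda},\qquad u_n(\lambda)=\int\frac{P_n(x)\,d\sigma(x)}{x-\lambda}.
$$

Writing $P_n(x)=P_n(\lambda)+\big(P_n(x)-P_n(\lambda)\big)$ under the integral gives

$$
u_n=rP_n+Q_n, \tag{2.1}
$$

where $Q_n$ is a real polynomial of degree less than $n$. By orthogonality,

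$$
u_n(\lambda)=-p_0\cdots p_n\,\lambda^{-n-1}+O(\lambda^{-n-2}),\qquad\lambda\to\infty. \tag{2.2}
$$

The next estimate requires no further assumption on $\sigma$.

**Lemma 2.1.** *For every $n$,*

$$
\int_{\mathbb R}\frac{|u_n(x+i0)|^2}{(1+|r(x+i0)|)^2}\,dx\le\pi.
$$

*Proof.* In the upper half-plane $\operatorname{Im}r>0$, so the functions

$$
c=\frac{u_n}{r+i},\qquad F(\lambda)=\int\frac{P_n(x)^2\,d\sigma(x)}{x-\lambda}-c(\lambda)u_n(\lambda)
$$

are analytic there. Expanding the square and using $\bar c\,u_n=|c|^2(r+i)$, we obtain

$$
\int\frac{|P_n(x)-c(\lambda)|^2}{x-\lambda}\,d\sigma(x)=F(\lambda)-i|c(\lambda)|^2 .
$$

The left side has nonnegative imaginary part, so $\operatorname{Im}F\ge|c|^2$. The Poisson representation of the nonnegative harmonic function $\operatorname{Im}F$ now yields

$$
\frac1\pi\int_{\mathbb R}\frac{y^2}{x^2+y^2}\,|c(x+i0)|^2\,dx\le y\operatorname{Im}F(iy),\qquad y>0.
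$$

As $y\to\infty$ we have $(cu_n)(iy)=O(y^{-2})$, so the right side tends to $\int P_n^2\,d\sigma=1$. It remains to use $|r+i|\le1+|r|$. $\square$

## 3. From the polynomials to a pair of forms

From now on $\operatorname{supp}\sigma=E\cup X$, where $X\subset\mathbb R\setminus E$ has no accumulation points outside $E$. We assume the Szegő condition and (1.2).

Let $B$ be the Blaschke product with simple zeros at $z^{-1}(X)$ and $B(0)>0$. With $D$ from (0.4), put

$$
\phi=\frac{-z'b^2B}{D},\qquad s=\frac{\phi}{\overline{t\phi}}\quad\text{on }\mathbb T. \tag{3.1}
$$

By Theorem A and (0.2), the inner part of $\phi$ is $B$, the value $\phi(0)$ is positive, and

$$
2\pi\,\sigma'(z(t))\,|\phi(t)|^2=|z'(t)|. \tag{3.2}
$$

Thus $\phi$ is the function denoted by the same letter in [13].

For $\gamma\in\Gamma$ we have $z'|[\gamma]_2=z'$. Hence the outer functions $D|[\gamma]_1$ and $D$ have the same boundary modulus. Likewise, the Blaschke products $B\circ\gamma$ and $B$ have the same zeros. In each case the two functions differ by a unimodular constant, so $D$ and $\phi$ are forms. Let $\alpha$ be the character of $\phi$, and set

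$$
\beta_n=\alpha\mu^{-(n+1)},\qquad f_n=D\,b^nP_n(z),\qquad g_n=-\frac{\phi\,u_n(z)}{b^{n+1}}.
$$

On $\mathbb T$ we also use

$$
v_n=\overline{\Big(\frac{tf_n}{bB}\Big)},\qquad S_nv=-s\,\overline{t\,b^{2n+2}v},\qquad \theta=\frac{2\pi\,\sigma'(z)}{(1+|r(z)|)^2}.
$$

The map $S_n$ is antilinear and satisfies $|S_nv|=|v|$ and $S_nS_nv=v$ pointwise.

The weight $\theta$ is $\Gamma$-invariant. It satisfies $\theta\le1$, because $\pi\sigma'\le|r|$ a.e. on $E$. The Szegő condition and Theorem B give $\log\theta\in L^1(\mathbb T)$.

**Lemma 3.1.** *The functions $f_n$ and $g_n$ are forms. The character of $g_n$ is $\beta_n$, and $f_n/B$ transforms with the character $\beta_n^{-1}\mu$. Furthermore,*

$$
g_n(0)=p_0\cdots p_n\,\phi(0),\qquad f_n(0)\,g_n(0)=b'(0)B(0), \tag{3.3}
$$

$$
\int_{\mathbb E}|f_n|^2\,dm\le2,\qquad \int_{\mathbb E}|g_n|^2\,\theta\,dm\le1, \tag{3.4}
$$

$$
v_n=g_n+S_ng_n\quad\text{a.e. on }\mathbb T. \tag{3.5}
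$$

*Proof.* The functions $b^nP_n(z)$ and $b^nQ_n(z)$ are bounded. So $f_n$ is of Smirnov class, and by (2.1) and Theorem B so is $b^{2n+1}g_n$. By (2.2), $g_n$ is analytic at the zeros of $b$. Therefore $g_n$ is itself of Smirnov class. The characters are read off from the definitions and from $f_n/B=-z'b^{n+2}P_n(z)/\phi$.

Formula (3.3) follows from (0.2), (2.2) and $f_n(0)=D(0)/(p_0\cdots p_n)$.

The moduli of $u_n$ and $r$ are the same on both sides of $E$. Hence (0.4), (1.1), (3.2) and Lemma 2.1 give

$$
\int_{\mathbb E}|f_n|^2dm=2\int_EP_n^2\,\sigma'\,dx\le2,\qquad
\int_{\mathbb E}|g_n|^2\theta\,dm=\frac1\pi\int_E\frac{|u_n|^2}{(1+|r|)^2}\,dx\le1 .
$$

Finally, by the remark after Theorem A, the boundary value of $\operatorname{Im}(r\circ z)$ at almost every $t$ is $\pm\pi\sigma'(z(t))$, with the sign of $itz'(t)$. By (3.2) this says that $r(z)-\overline{r(z)}=-tz'/|\phi|^2$. Since $P_n(z)$ and $Q_n(z)$ are real on $\mathbb T$, (2.1) gives

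$$
u_n(z)-\overline{u_n(z)}=-\frac{tz'}{|\phi|^2}\,P_n(z).
$$

Multiply by $-\phi\,\bar b^{\,n+1}$. The left side becomes $g_n+S_ng_n$, because $\phi/\bar\phi=s\bar t$. Since $\overline{tz'}=-tz'$, the right side becomes

$$
\bar b^{\,n+1}\,\overline{\Big(\frac{-tz'}{\phi}\Big)}P_n(z)=v_n. \tag{3.6}
$$

This proves (3.5). $\square$

## 4. Main Theorem

**Theorem** (Peherstorfer and Yuditskii [13, 14]). *Let $E$ be a homogeneous set of capacity $1$. Let $\sigma$ be a positive measure with support $E\cup X$, where $X\subset\mathbb R\setminus E$ has no accumulation points outside $E$. Suppose that*

$$
\log\sigma'(z(t))\in L^1(\mathbb T),\qquad \sum_{x\in X}G(x,\infty)<\infty.
$$

*Define $\phi$ and $s$ by (3.1), and let $\alpha$ be the character of $\phi$. Then, as $n\to\infty$,*

$$
\frac{K^{\alpha\mu^{-(n+1)}}(0)}{p_0\cdots p_n\,\phi(0)}\to1, \tag{4.1}
$$

$$
\overline{\Big(\frac{-tz'}{\phi}\Big)}P_n(z)-\Big\{b^{n+1}K^{\alpha\mu^{-(n+1)}}-s\,\overline{t\,b^{n+1}K^{\alpha\mu^{-(n+1)}}}\Big\}\to0\quad\text{in }L^2(\mathbb E,dm), \tag{4.2}
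$$

*and, uniformly on compact subsets of $\Omega$,*

$$
\Big|\,b^nP_n(z)-\frac{\phi}{(-z')b^2}\,K^{\alpha^{-1}\mu^{n+2}}\Big|\to0. \tag{4.3}
$$

**Remark.** These are the assertions (6.2)–(6.4) of [13]. The hypothesis (6.1) made there is

$$
\sup_{y\in Y}\ \sum_{x\in Y\setminus\{y\}}G(x,y)<\infty,
$$

where $Y\supset X$ consists of the zeros and poles of $1+r$. It implies our condition on $X$. Indeed, fix $y\in X$. Harnack's inequality gives $G(x,\infty)\le C\,G(x,y)$ for all but finitely many $x\in X$.

It suffices to show that every sequence of indices has a subsequence along which (4.1)–(4.3) hold. We may therefore pass to subsequences freely, and we do not relabel them.

*Identification of the limits.* By (3.4), Lemma 1.1 applies to $f_n$ with weight $1$. It applies to $g_n$ and to $b^{2n+2}g_n$ with weight $\theta$. So we may assume that $\beta_n\to\beta$, and that these three sequences converge to forms, locally uniformly in $\mathbb D$ and weakly in the respective spaces.

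Call $g$ the limit of $g_n$. It has character $\beta$. The limit of $b^{2n+2}g_n$ is zero, since $|b|<1$ in $\mathbb D$.

For $x\in X$ we have $P_n(x)^2\,\sigma(\{x\})\le1$ with $\sigma(\{x\})>0$, so $f_n=Db^nP_n(z)\to0$ at every zero of $B$. Hence the limit of $f_n$ is $Bf$ for some $f\in A_1^2(\Gamma,\beta^{-1}\mu)$. It follows that $v_n\to\overline{tf/b}$ weakly in $L^2(\mathbb E,dm)$. Since $\theta\le1$, this also holds weakly in $L^2(\mathbb E,\theta\,dm)$.

Now take the weak limit of (3.5) in $L^2(\mathbb E,\theta\,dm)$. The term $S_ng_n=-s\bar t\,\overline{b^{2n+2}g_n}$ tends to zero, and we are left with

$$
\overline{tf/b}=g\quad\text{a.e. on }\mathbb E.
$$

In particular $|g|=|f|$ on $\mathbb E$, so $g\in A_1^2(\Gamma,\beta)$. By (3.3), $f(0)g(0)=b'(0)$ and $g(0)\ge0$, whence $g(0)>0$. Lemma 1.3 now gives $g=K^\beta$ and $f=K^{\beta^{-1}\mu}$. We have shown that

$$
g_n\to K^\beta,\qquad f_n\to BK^{\beta^{-1}\mu}\qquad\text{locally uniformly in }\mathbb D, \tag{4.4}
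$$

$$
v_n\to K^\beta\qquad\text{weakly in }L^2(\mathbb E,dm). \tag{4.5}
$$

*Proof of (4.1) and (4.3).* By (3.3), the quotient in (4.1) is $K^{\beta_n}(0)/g_n(0)$. It tends to $1$ by (4.4) and Lemma 1.2.

The difference in (4.3) equals $\big(f_n-BK^{\beta_n^{-1}\mu}\big)/D$. For the same reasons, it tends to zero locally uniformly in $\mathbb D$. Its modulus is $\Gamma$-invariant, and every compact subset of $\Omega$ is the image of a compact subset of $\mathbb D$. $\square$

*Proof of (4.2).* By (3.6), the function in (4.2) equals $b^{n+1}\big(v_n-K^{\beta_n}-S_nK^{\beta_n}\big)$. By Lemma 1.2 we may replace $K^{\beta_n}$ here by $K=K^\beta$.

The map $S_n$ preserves $\operatorname{Re}\langle\cdot,\cdot\rangle$, and $S_nv_n=v_n$ by (3.5). Therefore

$$
\|v_n-K-S_nK\|^2=\|v_n\|^2-4\operatorname{Re}\langle v_n,K\rangle+2+2\operatorname{Re}\langle S_nK,K\rangle .
$$

Here $\|v_n\|^2\le2$ by (3.4), and $\langle v_n,K\rangle\to1$ by (4.5). The forms $b^{2n+2}K$ have norm $1$ and tend to zero in $\mathbb D$. By Lemma 1.1 they tend to zero weakly, so $\langle S_nK,K\rangle\to0$. The upper limit of the right side is thus at most $2-4+2=0$. This completes the proof of the theorem. $\square$

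*Proof of Corollary 0.1.* Here $B=1$, so (3.1) gives $\phi/(-z'b^2)=1/D$ and $\delta=\alpha^{-1}\mu^2$. The second assertion is then (4.3). The first follows by evaluating it at the origin, since $K^\beta(0)$ is bounded away from zero on the compact group $\Gamma^*$. $\square$

The same limits give the asymptotic almost periodicity of the recurrence coefficients; compare [13, Corollary 6.1].

**Corollary 4.1.** *Define*

$$
\mathcal P(\beta)=\frac{K^\beta(0)}{K^{\beta\mu}(0)},\qquad b'(0)\,\mathcal Q(\beta)=(zb)'(0)+\Big(\log\frac{K^\beta}{K^{\beta\mu}}\Big)'(0).
$$

*These functions are continuous on $\Gamma^*$. Under the hypotheses of the theorem,*

$$
p_n-\mathcal P(\alpha\mu^{-(n+1)})\to0,\qquad q_n-\mathcal Q(\alpha\mu^{-(n+1)})\to0 .
$$

*Proof.* Continuity follows from Lemma 1.2. For $n\ge1$ we have $\int P_n\,d\sigma=0$, so the functions $u_n$ satisfy (0.1). This means that

$$
(zb)\,g_n=p_ng_{n-1}+q_n\,b\,g_n+p_{n+1}b^2g_{n+1}.
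$$

Comparing values and first derivatives at the origin, we get

$$
p_n=\frac{g_n(0)}{g_{n-1}(0)},\qquad b'(0)\,q_n=(zb)'(0)+\Big(\log\frac{g_n}{g_{n-1}}\Big)'(0).
$$

Every sequence of indices has a subsequence satisfying (4.4). By Lemma 1.2, it follows that $g_n-K^{\beta_n}\to0$ locally uniformly along the full sequence. Since $\beta_{n-1}=\beta_n\mu$ and $\min_\beta K^\beta(0)>0$, both assertions follow. $\square$
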